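\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}_3}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\essinf}{ess\,inf}

\title[Non-isothermal nematic flow: a short proof]
{A short existence proof for non-isothermal nematic liquid crystal flow in dimension three}
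\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-isothermal nematic liquid crystals, Bochner formula, tension field, entropy inequalities}
\subjclass[2020]{35Q35, 35D30, 76A15, 58E20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Du, Li and Wang that the simplified non-isothermal Ericksen-Leslie system on a bounded smooth domain $\Omega\subset\R^3$ has a global weak solution whenever the data have finite energy, the initial director lies in the closed upper hemisphere, and $\essinf_\Omega\theta_0>0$. The Ginzburg-Landau limit and its blow-up analysis are replaced by an estimate of the second derivatives of a hemisphere-valued map in terms of its tension field, which follows from two integrations by parts. The solution conserves the total energy, and its director belongs to $L^1_tW^{2,3/2}_x$ up to the boundary.
\end{abstract}

\maketitle

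\section{Introduction}

A nematic liquid crystal is a fluid whose molecules have a locally preferred direction. When heat is taken into account, its state is given by a velocity $\bu$, a unit vector field $\bd$ called the director, and a temperature $\theta>0$. The continuum theory is due to Ericksen \cite{E} and Leslie \cite{Le}. We study the non-isothermal form of the simplified model of Lin \cite{L}:
\begin{equation}\label{system}
\left\{
\begin{array}{l}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla P=\nabla\cdot\big(\mu(\theta)\nabla\bu-\nabla\bd\odot\nabla\bd\big),\\
\nabla\cdot\bu=0,\\
\partial_t\bd+\bu\cdot\nabla\bd=\tau(\bd),\qquad |\bd|=1,\\
\partial_t\theta+\bu\cdot\nabla\theta=-\nabla\cdot\bq+\mu(\theta)|\nabla\bu|^2+|\tau(\bd)|^2.
\end{array}
\right.
\end{equation}
Here $P$ is the pressure, $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, and the tension field and the heat flux are
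\[
\tau(\bd)=\Delta\bd+|\nabla\bd|^2\bd,\qquad
\bq=-A(\theta,\bd)\nabla\theta,\qquad A(\theta,\bd)=k(\theta)I+h(\theta)\,\bd\otimes\bd .
\]

For the isothermal model, Lin-Liu \cite{LL} constructed global weak solutions with the constraint $|\bd|=1$ replaced by a Ginzburg-Landau penalty, and Lin-Lin-Wang \cite{LLW} treated the constrained problem in dimension two. The obstacle in dimension three is that the energy law bounds $\tau(\bd)$ rather than $\Delta\bd$, and so gives no evident compactness for $\nabla\bd\odot\nabla\bd$. Lin-Wang \cite{LW} overcame it under the assumption
\begin{equation}\label{hemi}
\bd_0(\Omega)\subset\Sp_+:=\{y\in\Sp:\ y\cdot\ee\ge0\},\qquad \ee=(0,0,1).
\end{equation}
They proved interior $H^1$-compactness theorems for approximate solutions of the Ginzburg-Landau and harmonic map equations, by means of monotonicity formulas, small energy estimates and a blow-up analysis of defect measures.

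With variable temperature, weak solutions were obtained by Feireisl-Fr\'emond-Rocca-Schimperna \cite{FFRS} for a penalized model and by Li-Xin \cite{LX} for the constrained model in dimension two. Du-Li-Wang \cite{DLW} then proved that \eqref{system} has a global weak solution in dimension three under \eqref{hemi}. They take a Galerkin limit and then a Ginzburg-Landau limit, in which the compactness theorems of \cite{LW} are applied on good time slices. We know of no proof that avoids those theorems. The recent work of Brandt-Nguyen \cite{BN} on an isothermal flow around a rigid body also draws its compactness from \cite{LW}.

The purpose of this paper is to prove the theorem of \cite{DLW} directly. We show that every $\bd\in C^2(\Ob,\Sp_+)$ with zero normal derivative satisfies
\begin{equation}\label{key}
\|\bd\|_{W^{2,3/2}(\Omega)}\le C\big(1+\|\tau(\bd)\|_{L^2(\Omega)}^2\big),
\end{equation}
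where $C$ depends only on $\Omega$ and a bound for $\|\nabla\bd\|_{L^2(\Omega)}$. The energy law controls the time integral of the right-hand side. Hence, for approximate solutions that keep $|\bd|=1$, the Aubin-Lions lemma gives strong convergence of $\nabla\bd$, and a single limit completes the proof. Beyond that lemma we quote only Sobolev inequalities and the linear theory of parabolic and Stokes equations. We bypass the theorems of \cite{LW} and do not reprove them; they also cover penalized maps and larger spherical caps.

The closest predecessor of \eqref{key} known to us is the coercivity theorem of Lei-Li-Zhang \cite{LLZ}, proved by concentration-compactness for maps from $\R^2$ into a compact subset of the open hemisphere. Our proof adapts an idea from the regularity theory of harmonic maps into spheres and hemispheres, where the Bochner formula is played against a stability inequality; see Schoen-Uhlenbeck \cite{SU} and Giaquinta-Sou\v{c}ek \cite{GS}. What we add is a weight that stays bounded at the equator, and so tolerates an $L^2$ tension field, but still dominates the curvature term. The remaining ingredients are known. Smooth harmonic map flows into an open hemisphere go back to Jost \cite{J} and Ding-Lin \cite{DL}, and our gradient bound for them is a Bernstein argument of the type used by Choi \cite{C}. Pushing data from the closed hemisphere into the open one is a device also used by X.~Li \cite{Li}. The semi-Galerkin scheme comes from \cite{LL}, decoupling by a time delay is familiar from \cite{CKN}, and the temperature is handled as in \cite{BG,FFRS,DLW}.

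Section 2 contains the weak formulation and the theorem. In Section 3 we prove a maximum principle and the estimate \eqref{key}. Approximate solutions are constructed in Section 4, and their limit is taken in Section 5.

\section{Weak formulation for the system \eqref{system}}

Let $\Omega\subset\R^3$ be a smooth domain, bounded as is implicit in \cite{DLW}, with outer unit normal $\nu$. We write $Q=\Omega\times(0,T)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The functions $\mu,k,h$ are continuous on $(0,\infty)$, and
\[
0<\underline\mu\le\mu\le\overline\mu,\qquad 0<\underline k\le k,h\le\overline k
\]
for some constants $\underline\mu,\overline\mu,\underline k,\overline k$. The boundary conditions are
\begin{equation}\label{bc}
\bu=0,\qquad \partial_\nu\bd=0,\qquad \bq\cdot\nu=0\qquad\text{on }\partial\Omega.
\end{equation}
Let $\bH$ and $\bJ$ be the closures of $\{v\in C_0^\infty(\Omega,\R^3):\nabla\cdot v=0\}$ in $L^2$ and $H^1$ respectively. The total energy is
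\[
E(\bu,\bd,\theta)=\int_\Omega\Big(\frac12|\bu|^2+\frac12|\nabla\bd|^2+\theta\Big).
\]

\begin{Definition}\label{def}
We call $(\bu,\bd,\theta)$ a weak solution of \eqref{system}, \eqref{bc} in $Q$ with data $(\bu_0,\bd_0,\theta_0)$ under the following conditions.
\begin{itemize}
\item[i)] $\bu\in L^\infty_t\bH\cap L^2_t\bJ$, $\bd\in L^\infty_tH^1(\Omega,\Sp)$, $\tau(\bd)\in L^2(Q)$, and $0<\theta\in L^\infty_tL^1_x\cap L^1_tW^{1,1}_x$.
\item[ii)] Let $\varphi,\xi\in C_0^\infty(\Ob\times[0,T),\R^3)$ with $\nabla\cdot\varphi=0$ and $\varphi|_{\partial\Omega}=0$. Then
\begin{gather}
\int_Q\Big[\bu\cdot\partial_t\varphi+\big(\bu\otimes\bu+\nabla\bd\odot\nabla\bd-\mu(\theta)\nabla\bu\big):\nabla\varphi\Big]=-\int_\Omega\bu_0\cdot\varphi(0),\label{weaku}\\
\int_Q\Big[\bd\cdot(\partial_t\xi+\bu\cdot\nabla\xi)-\nabla\bd:\nabla\xi+|\nabla\bd|^2\bd\cdot\xi\Big]=-\int_\Omega\bd_0\cdot\xi(0).\label{weakd}
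\end{gather}
If $0\le\psi\in C_0^\infty(\Ob\times[0,T))$ and $H$ is smooth, non-decreasing and concave on $(0,\infty)$, then
\begin{equation}\label{entropy}
\begin{split}
&\int_Q\Big[H(\theta)(\partial_t\psi+\bu\cdot\nabla\psi)+H'(\theta)\bq\cdot\nabla\psi\Big]+\int_\Omega H(\theta_0)\psi(0)\\
&\quad\le-\int_Q\Big[H'(\theta)\big(\mu(\theta)|\nabla\bu|^2+|\tau(\bd)|^2\big)+H''(\theta)\bq\cdot\nabla\theta\Big]\psi .
\end{split}
\end{equation}
\item[iii)] $E(\bu,\bd,\theta)(t)\le E(\bu_0,\bd_0,\theta_0)$ for a.e. $t\in(0,T)$.
\item[iv)] $(\bu,\bd,\theta)(t)\rightharpoonup(\bu_0,\bd_0,\theta_0)$ in $L^2\times H^1\times L^1$ as $t\to0$ outside a null set.
\end{itemize}
\end{Definition}

\begin{Remark}
This is \cite[Definition 3.1]{DLW}, with the integrability needed in ii) made explicit and two misprints corrected. First, \eqref{entropy} is the integrated form of the entropy inequality (3.8) of \cite{DLW}; in formula (3.11) there, the two terms containing $\bq$ are printed with the opposite sign. Second, only $\varphi\cdot\nu=0$ is printed there, whereas the no-slip condition calls for $\varphi=0$ on $\partial\Omega$. With the larger class, solutions need not exist. Indeed, let $\Omega$ be the unit ball, $\mu$ constant and $\bu_0=\ee\times x$. The fields $\varphi=\eta(t)\,\ee\times x$ would force conservation of angular momentum, hence $\|\nabla\bu(t)\|_2\ge c>0$. But iii) and \eqref{entropy} with $H(\theta)=\theta$ bound $\int_Q|\nabla\bu|^2$ independently of $T$.
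\end{Remark}

The following is \cite[Theorem 3.1]{DLW}, with its last sentence added. The Lipschitz condition imposed there on $k$ and $h$ is not needed.

\begin{Theorem}\label{main}
Let $0<T<\infty$, $\bu_0\in\bH$, $\bd_0\in H^1(\Omega,\Sp)$ and $\theta_0\in L^1(\Omega)$. Assume \eqref{hemi} and $\theta_*:=\essinf_\Omega\theta_0>0$. Then \eqref{system}, \eqref{bc} has a weak solution in $Q$ with these data, and
\begin{enumerate}
\item $\bu\in L^\infty_tL^2_x\cap L^2_tH^1_x$;
\item $\bd\in L^\infty_tH^1_x$, and $\bd\in\Sp_+$ a.e. in $Q$;
\item $\theta\in L^\infty_tL^1_x\cap L^p_tW^{1,p}_x$ for all $1\le p<5/4$, and $\theta\ge\theta_*$ a.e. in $Q$.
\end{enumerate}
Moreover, $\bd\in L^1_tW^{2,3/2}_x$, equality holds in {\rm iii)}, and the convergence in {\rm iv)} is strong.
\end{Theorem}

\section{Maximum principle and Hessian estimate with Neumann boundary conditions}

In this section we write
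\[
g=|\nabla\bd|,\qquad z=\bd\cdot\ee,\qquad G=\nabla\bd\odot\nabla\bd .
\]
Suppose that $\bd\in C^2(\Ob,\R^3)$ and $\partial_\nu\bd=0$, and extend $\nu$ smoothly to $\Ob$. The gradient of each component $d^a$ is tangent to $\partial\Omega$, so on $\partial\Omega$ we have
$0=\sum_a\nabla d^a\cdot\nabla(\nu\cdot\nabla d^a)=\frac12\partial_\nu g^2+G:\nabla\nu$.
Since $|G|\le g^2$, there is $\kappa=\kappa(\Omega)$ with
\begin{equation}\label{bdry}
\tfrac12\partial_\nu g^2\le\kappa g^2\qquad\text{on }\partial\Omega.
\end{equation}

The first lemma serves only to construct the approximate solutions, so the dependence of its constant on $M$ and $\delta$ is harmless.

\begin{Lemma}\label{max}
Let $|\bw|+|\nabla\bw|\le M$ on $\Ob\times[t_0,t_1]$. Suppose that $\bd\in C^{2,1}(\Ob\times[t_0,t_1],\R^3)$, with $\nabla\bd\in C^{2,1}(\Omega\times(t_0,t_1])$, solves
\[
\partial_t\bd+\bw\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd,\qquad \partial_\nu\bd|_{\partial\Omega}=0.
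\]
If $|\bd|=1$ and $z\ge2\delta>0$ at time $t_0$, then the same holds on $[t_0,t_1]$, and
$|\nabla\bd|\le C(\Omega,M,\delta,\|\nabla\bd(t_0)\|_\infty)$.
\end{Lemma}

\begin{proof}
Let $L=\partial_t+\bw\cdot\nabla-\Delta$. Then $L(|\bd|^2-1)=2g^2(|\bd|^2-1)$ and $Lz=g^2z$. The linear maximum principle for the Neumann problem gives $|\bd|=1$ and $z\ge0$. Hence $Lz\ge0$ and $z\ge2\delta$.

Differentiating the equation and using $\bd\cdot\partial_i\bd=0$, we get $\frac12Lg^2=g^4-G:\nabla\bw-|\nabla^2\bd|^2$. Where $g>0$ we have $|\nabla g|\le|\nabla^2\bd|$, and so $Lg\le(g^2+M)g$. Since also $z/(z-\delta)\ge1+\delta$, it follows that
\begin{align*}
L\log g&\le g^2+M+|\nabla\log g|^2,\\
L\log(z-\delta)&\ge(1+\delta)g^2+|\nabla\log(z-\delta)|^2 .
\end{align*}
Fix $\rho\in C^\infty(\Ob)$ with $\partial_\nu\rho>\kappa$, and put $\Phi=\log g-\log(z-\delta)-\rho$. We may assume $g\not\equiv0$, so that $\Phi$ attains its maximum at a point where $g>0$. This point is not on $\partial\Omega$, where $\partial_\nu\Phi<0$ by \eqref{bdry}. If its time exceeds $t_0$, then at this point $\nabla\log g=\nabla\log(z-\delta)+\nabla\rho$, and
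\[
0\le L\Phi\le-\delta g^2+M+\frac2\delta|\nabla\rho|\,g+|\nabla\rho|^2-L\rho .
\]
Thus, whether or not the time is $t_0$, the value of $g$ at the maximum point is bounded as claimed. As $|\Phi-\log g|\le C(\Omega,\delta)$, such a bound holds everywhere.
\end{proof}

The second lemma is the main estimate. It holds on the closed hemisphere.

\begin{Lemma}\label{hess}
Let $\bd\in C^2(\Ob,\Sp_+)$ satisfy $\partial_\nu\bd=0$ on $\partial\Omega$ and $\|\nabla\bd\|_2\le\Lambda$. Then \eqref{key} holds with $C=C(\Omega,\Lambda)$.
\end{Lemma}

\begin{proof}
Write $\tau=\tau(\bd)$ and $K=g^4-|G|^2$. Let $B_{ij}=\partial_i\partial_j\bd+G_{ij}\bd$ be the part of $\partial_i\partial_j\bd$ orthogonal to $\bd$. Then
\[
|\nabla^2\bd|^2=|B|^2+|G|^2,\qquad |\Delta\bd|^2=|\tau|^2+g^4,\qquad |\nabla g^2|\le2g|B|,
\]
the last because $\partial_ig^2=2\sum_jB_{ij}\cdot\partial_j\bd$. Integration by parts gives
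\[
\int_\Omega\big(|\nabla^2\bd|^2-|\Delta\bd|^2\big)=\int_{\partial\Omega}\big(\tfrac12\partial_\nu g^2-\Delta\bd\cdot\partial_\nu\bd\big)
\]
for smooth maps into $\R^3$, and hence by density for maps of class $C^2(\Ob)$. With \eqref{bdry} we obtain the Bochner inequality
\begin{equation}\label{bochner}
\int_\Omega|B|^2\le\int_\Omega K+\int_\Omega|\tau|^2+\kappa\int_{\partial\Omega}g^2 .
\end{equation}

To absorb $K$, we first bound it pointwise in two ways. The positive semidefinite matrix $\Gamma=\sum_i\partial_i\bd\otimes\partial_i\bd$ has the same eigenvalues as $G$, and $\Gamma\bd=0$. Let $\lambda_1\le\lambda_2$ be its eigenvalues on the plane $\bd^\perp$. Then $g^2=\lambda_1+\lambda_2$, $K=2\lambda_1\lambda_2\ge0$, and
\[
|\nabla z|^2=\Gamma\ee\cdot\ee\ge\lambda_1|\ee-z\bd|^2=\lambda_1(1-z^2).
\]
Therefore
\begin{equation}\label{alg}
g^4\ge2K,\qquad g^2|\nabla z|^2\ge\tfrac12(1-z^2)K.
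\end{equation}

Now set $f=4/(1+6z)$, so that $0<f\le4$ and $\nabla f=-\frac32f^2\nabla z$. We have $\Delta z=\tau\cdot\ee-g^2z$ and $f\nabla g^2\cdot\nabla z\le|B|^2+f^2g^2|\nabla z|^2$. Hence
\begin{equation}\label{div}
\begin{split}
\nabla\cdot(fg^2\nabla z)&=fg^2\Delta z-\tfrac32f^2g^2|\nabla z|^2+f\nabla g^2\cdot\nabla z\\
&\le4g^2|\tau|+|B|^2-\big(zfg^4+\tfrac12f^2g^2|\nabla z|^2\big).
\end{split}
\end{equation}
By \eqref{alg} and $z\ge0$, the expression in parentheses is at least
\[
\Big(2zf+\frac{1-z^2}{4}f^2\Big)K=\frac{4+8z+44z^2}{(1+6z)^2}K
=\Big(\frac87+\frac{20(1-z)^2}{7(1+6z)^2}\Big)K\ge\frac87K .
\]
The left-hand side of \eqref{div} has integral zero, because $\partial_\nu z=0$. Thus
$\int_\Omega K\le\frac78\int_\Omega|B|^2+\frac72\int_\Omega g^2|\tau|$,
and \eqref{bochner} becomes
\begin{equation}\label{B}
\int_\Omega|B|^2\le28\int_\Omega g^2|\tau|+8\int_\Omega|\tau|^2+8\kappa\int_{\partial\Omega}g^2 .
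\end{equation}

It remains to interpolate. Put $N=1+\|B\|_2$. The function $g$ is Lipschitz, $|\nabla g|\le|B|$ a.e., and $\|g\|_2\le\Lambda$. The Sobolev, H\"older and trace inequalities give $\|g\|_6\le CN$ and
\[
\|g^2\|_2\le\|g\|_2^{1/2}\|g\|_6^{3/2}\le CN^{3/2},\qquad
\int_{\partial\Omega}g^2\le C\|g^2\|_{W^{1,1}(\Omega)}\le CN.
\]
By \eqref{B}, $N^2\le C(N^{3/2}\|\tau\|_2+\|\tau\|_2^2+N)$, so $N\le C(1+\|\tau\|_2^2)$ by Young's inequality. Finally $|\nabla^2\bd|\le|B|+g^2$, whence
$\|\nabla^2\bd\|_{3/2}\le C\|B\|_2+\|g\|_2\|g\|_6\le CN$.
\end{proof}

\section{Existence of approximate solutions}

We begin with the data. Let $e^{s\Delta}$ be the Neumann heat semigroup. For $s,\delta>0$ the map
\[
\frac{e^{s\Delta}\bd_0+\delta\ee}{|e^{s\Delta}\bd_0+\delta\ee|}
\]
is smooth on $\Ob$, has zero normal derivative, and has positive third component, since that of the numerator is at least $\delta$. As $s\to0$ it tends in $H^1$ to $(\bd_0+\delta\ee)/|\bd_0+\delta\ee|$. This in turn tends to $\bd_0$ in $H^1$ as $\delta\to0$, because $|\bd_0+\delta\ee|\ge1$. Choose a sequence $\bd_{0m}$ of such maps with $\bd_{0m}\to\bd_0$ in $H^1$, and put $\theta_{0m}=\min\{\theta_0,\theta_*+m\}$.

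Let $\bH_m\subset C^\infty(\Ob,\R^3)$ be the span of the first $m$ eigenfunctions of the Stokes operator with no-slip condition, and let $\PP_m:\bH\to\bH_m$ be the orthogonal projection. The domain of this operator is $\bW=\bJ\cap H^2$, with graph norm equivalent to the $H^2$ norm \cite{T}. Consequently
\begin{equation}\label{proj}
\|\PP_m\varphi\|_{H^2}\le C\|\varphi\|_{H^2},\qquad \PP_m\varphi\to\varphi\ \text{ in }H^2\qquad(\varphi\in\bW).
\end{equation}

We seek $\bu_m(t)\in\bH_m$, $\bd_m$ and $\theta_m$, starting from $(\PP_m\bu_0,\bd_{0m},\theta_{0m})$, such that
\begin{gather}
\int_\Omega\partial_t\bu_m\cdot\varphi=\int_\Omega S_m:\nabla\varphi\qquad\text{for all }\varphi\in\bH_m,\label{um}\\
\partial_t\bd_m+\bu_m\cdot\nabla\bd_m=\tau(\bd_m),\qquad\partial_\nu\bd_m|_{\partial\Omega}=0,\label{dm}\\
\partial_t\theta_m+\bu_m\cdot\nabla\theta_m=\nabla\cdot(A_m\nabla\theta_m)+D_m,\qquad A_m\nabla\theta_m\cdot\nu|_{\partial\Omega}=0.\label{tm}
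\end{gather}
The coefficients are evaluated at the delayed temperature $\tilde\theta_m(t)=\theta_m(\max\{t-\frac1m,0\})$:
\begin{gather*}
\mu_m=\mu(\tilde\theta_m),\qquad A_m=A(\tilde\theta_m,\bd_m),\qquad D_m=\mu_m|\nabla\bu_m|^2+|\tau(\bd_m)|^2,\\
S_m=\bu_m\otimes\bu_m+\nabla\bd_m\odot\nabla\bd_m-\mu_m\nabla\bu_m .
\end{gather*}

Fix $\beta\in(0,1)$. We use the following linear facts on a compact time interval; see \cite[Chapters 3 and 5]{Lu} and \cite[Chapter IV]{LSU} for (a) and (b), and \cite[Chapter 3]{LM} for (c).
\begin{itemize}
\item[(a)] $\|e^{t\Delta}v\|_{C^1(\Ob)}\le Ct^{-1/2}\|v\|_{C(\Ob)}$ for $0<t\le1$.
\item[(b)] Let $\partial_tv-\Delta v=F$ and $\partial_\nu v=0$, with initial value in $C^{2+\beta}(\Ob)$ of zero normal derivative. If $F$ is bounded, then $v,\nabla v\in C^{\beta,\beta/2}$ on the closed cylinder. If $F\in C^{\beta,\beta/2}$, then $v\in C^{2+\beta,1+\beta/2}$ there. If also $\nabla F\in C^{\beta,\beta/2}$, then $\nabla v\in C^{2,1}$ away from the parabolic boundary.
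\item[(c)] Given bounded measurable $\bu_m,D_m,A_m$, with $A_m$ uniformly positive definite, and an initial value in $L^2$, problem \eqref{tm} has a weak solution (tested against $H^1(\Omega)$) in $C_tL^2_x\cap L^2_tH^1_x$, with time derivative in $L^2_t(H^1)^*$.
\end{itemize}

\begin{Proposition}\label{approx}
For each $m$, the system \eqref{um}--\eqref{tm} has a solution on $[0,T]$ such that $\bu_m\in C^1_t\bH_m$, $\bd_m\in C^{2+\beta,1+\beta/2}(\overline Q,\Sp)$, $\bd_m\cdot\ee>0$, and $\theta_m$ is a bounded weak solution as in {\rm(c)} with $\theta_m\ge\theta_*$. It satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega\frac12\big(|\bu_m|^2+|\nabla\bd_m|^2\big)=-\int_\Omega D_m,\qquad
\frac{d}{dt}\int_\Omega\theta_m=\int_\Omega D_m .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that such a solution is known up to a time $t_0\ge0$. It suffices to extend it to $I=[t_0,t_0+\frac1m]$. On $I$ the function $\tilde\theta_m\in C(I,L^2)$ is already known, so \eqref{um}, \eqref{dm} is a closed system. It has the form
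\[
\partial_t\bu_m=F_1(t,\bu_m,\bd_m),\qquad \partial_t\bd_m-\Delta\bd_m=F_2(\bu_m,\bd_m),
\]
where $(F_1,F_2):I\times\bH_m\times C^1(\Ob)\to\bH_m\times C(\Ob)$ is continuous, and Lipschitz in $(\bu_m,\bd_m)$ on bounded sets. By (a), the contraction principle applied to Duhamel's formula gives a local solution, continuous with values in $\bH_m\times C^1(\Ob)$. On any interval where it is bounded in this space, the three parts of (b), used in turn, give the regularity stated above and required in Lemma \ref{max}, up to the final time. The solution can then be continued. So we only need an a priori bound in $\bH_m\times C^1(\Ob)$.

By Lemma \ref{max}, $|\bd_m|=1$ and $\bd_m\cdot\ee\ge\min_{\Ob}\bd_m(t_0)\cdot\ee>0$. Test \eqref{um} with $\bu_m$ and \eqref{dm} with $-\Delta\bd_m$, and add. Since $\tau(\bd_m)\cdot\Delta\bd_m=|\tau(\bd_m)|^2$ and
\[
\int_\Omega(\bu_m\cdot\nabla\bd_m)\cdot\Delta\bd_m=-\int_\Omega(\nabla\bd_m\odot\nabla\bd_m):\nabla\bu_m,
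\]
we obtain the first identity in \eqref{energy}. It bounds $\bu_m$ in the finite-dimensional space $\bH_m$, hence in $C^1(\Ob)$. Lemma \ref{max} now bounds $\nabla\bd_m$. Thus $(\bu_m,\bd_m)$ exists on all of $I$.

Then \eqref{tm} is a linear problem on $I$ with bounded $D_m\ge0$, and (c) provides $\theta_m$. Testing with $(\theta_*-\theta_m)_+$ and with $(\theta_m-\|\theta_m(t_0)\|_\infty-(t-t_0)\sup D_m)_+$ shows that both functions vanish. Testing with $1$ gives the second identity in \eqref{energy}.
\end{proof}

\section{Convergence to a global weak solution of \eqref{system}}

We use the Aubin-Lions lemma in the form of \cite[Corollary 4]{S}. Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact, and let $1\le r<\infty$. A sequence that is bounded in $L^r(0,T;X)$, with time derivatives bounded in $L^1(0,T;Z)$, is precompact in $L^r(0,T;Y)$.

\begin{proof}[Proof of Theorem \ref{main}]
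Take the solutions of Proposition \ref{approx}. All bounds below are independent of $m$.

\smallskip
\noindent\emph{Step 1: uniform bounds.}
By \eqref{energy},
\begin{equation}\label{bound1}
E(\bu_m,\bd_m,\theta_m)(t)=E(\PP_m\bu_0,\bd_{0m},\theta_{0m})\le C,\qquad\int_QD_m\le C.
\end{equation}
In particular $\bu_m$ is bounded in $L^\infty_t\bH\cap L^2_t\bJ\subset L^{10/3}(Q)$, and $\tau(\bd_m)$ is bounded in $L^2(Q)$. Applying Lemma \ref{hess} at each time, we get
\begin{equation}\label{bound2}
\int_0^T\|\bd_m\|_{W^{2,3/2}(\Omega)}\,dt\le C .
\end{equation}
Since $|\nabla\bd_m|^2=-\bd_m\cdot\Delta\bd_m$, it follows that $S_m$ is bounded in $L^1_tL^{3/2}_x$.

Let $1\le p<5/4$ and $\alpha=(4p-2)/3\in(0,1)$. Testing \eqref{tm} with $\theta_m^{\alpha-1}$ and using $D_m\ge0$ yields
\[
(1-\alpha)\underline k\int_Q\theta_m^{\alpha-2}|\nabla\theta_m|^2\le\frac1\alpha\int_\Omega\theta_m^\alpha(T)\le C .
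\]
So $\theta_m^{\alpha/2}$ is bounded in $L^2_tH^1_x\subset L^2_tL^6_x$. By the inequalities of H\"older and Young,
\[
\int_\Omega\theta_m^{4p/3}\le\|\theta_m^{\alpha/2}\|_6^2\,\|\theta_m\|_1^{2/3},\qquad
|\nabla\theta_m|^p\le\theta_m^{\alpha-2}|\nabla\theta_m|^2+\theta_m^{4p/3}.
\]
Hence
\begin{equation}\label{bound3}
\|\theta_m\|_{L^{4p/3}(Q)}+\|\nabla\theta_m\|_{L^p(Q)}\le C_p\qquad(1\le p<5/4).
\end{equation}
In particular $\theta_m$ is bounded in $L^{8/5}(Q)$, and $\theta_m\bu_m$ in $L^1(Q)$.

\smallskip
\noindent\emph{Step 2: compactness.}
By Step 1, \eqref{proj} and the equations, $\partial_t\bu_m$ is bounded in $L^1_t\bW^*$, $\partial_t\bd_m$ in $L^1(Q)$, and $\partial_t\theta_m$ in $L^1_t(H^3)^*$. The embeddings $\bJ\subset\bH$, $W^{2,3/2}\subset H^1$ and $W^{1,1}\subset L^1$ are compact. So a subsequence of $(\bu_m,\bd_m,\theta_m)$ converges to some $(\bu,\bd,\theta)$ in $L^2_t\bH\times L^1_tH^1_x\times L^1(Q)$. Interpolation with the bounds of Step 1 gives
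\begin{equation}\label{strong}
\bu_m\to\bu\ \text{ in }L^3(Q),\qquad\bd_m\to\bd\ \text{ in }L^2_tH^1_x,\qquad\theta_m\to\theta\ \text{ in }L^{3/2}(Q).
\end{equation}
In particular $\tau(\bd_m)\to\tau(\bd)$ in distributions. Thus, for $1\le p<5/4$,
\begin{equation}\label{weak}
\big(\nabla\bu_m,\tau(\bd_m)\big)\rightharpoonup\big(\nabla\bu,\tau(\bd)\big)\ \text{ in }L^2(Q),\qquad
\nabla\theta_m\rightharpoonup\nabla\theta\ \text{ in }L^p(Q).
\end{equation}
Translation is continuous in $L^1$, so also $\tilde\theta_m\to\theta$ in $L^1(Q)$. Along a further subsequence, $\bd_m$, $\theta_m$ and $\tilde\theta_m$ converge a.e. in $Q$, and $(\bu_m,\bd_m,\theta_m)(t)$ converges in $L^2\times H^1\times L^1$ for a.e. $t$. Then $\mu_m\to\mu(\theta)$ and $A_m\to A(\theta,\bd)$ boundedly a.e. Properties i) and (1)--(3) follow, and \eqref{bound1} gives iii) with equality. Fatou's lemma and \eqref{bound2} give $\bd\in L^1_tW^{2,3/2}_x$.

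\smallskip
\noindent\emph{Step 3: the equations for $\bu$ and $\bd$.}
Identity \eqref{weakd} follows from \eqref{dm} and \eqref{strong}. For $\varphi$ as in Definition \ref{def}, testing \eqref{um} with $\PP_m\varphi$ gives
\[
\int_Q\big(\bu_m\cdot\partial_t\varphi+S_m:\nabla\PP_m\varphi\big)=-\int_\Omega\PP_m\bu_0\cdot\varphi(0).
\]
By \eqref{proj}, $\nabla\PP_m\varphi\to\nabla\varphi$ in $L^\infty_tL^3_x$. The stress $S_m$ is bounded in $L^1_tL^{3/2}_x$, and by Step 2 it converges weakly in $L^1(Q)$ to $\bu\otimes\bu+\nabla\bd\odot\nabla\bd-\mu(\theta)\nabla\bu$. This proves \eqref{weaku}.

\smallskip
\noindent\emph{Step 4: the entropy inequality.}
Let $H,\psi$ be as in Definition \ref{def}. Each $\theta_m$ takes values in a compact subset of $(0,\infty)$, so we may test \eqref{tm} with $H'(\theta_m)\psi$:
\begin{equation}\label{entm}
\begin{split}
&\int_Q\Big[H(\theta_m)(\partial_t\psi+\bu_m\cdot\nabla\psi)-H'(\theta_m)A_m\nabla\theta_m\cdot\nabla\psi\Big]+\int_\Omega H(\theta_{0m})\psi(0)\\
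&\quad=-\int_Q\Big[H'(\theta_m)D_m-H''(\theta_m)A_m\nabla\theta_m\cdot\nabla\theta_m\Big]\psi .
\end{split}
\end{equation}
On $[\theta_*,\infty)$ we have $0\le H'\le H'(\theta_*)$. Hence $H(\theta_m)\to H(\theta)$ in $L^{3/2}(Q)$, $H(\theta_{0m})\to H(\theta_0)$ in $L^1(\Omega)$, and $H'(\theta_m)A_m$ converges boundedly a.e. By \eqref{strong} and \eqref{weak}, the left-hand side of \eqref{entm} tends to that of \eqref{entropy}.

The integral on the right is a sum of three terms $\int_Q|a_mv_m|^2$, where $v_m$ is $\nabla\bu_m$, $\tau(\bd_m)$ or $\nabla\theta_m$, and $a_m$ is the nonnegative square root of
\[
\psi H'(\theta_m)\mu_m,\qquad\psi H'(\theta_m),\qquad-\psi H''(\theta_m)A_m,
\]
respectively. In each case $a_m\to a$ a.e. and $v_m\rightharpoonup v$ in $L^1(Q)$, where $a,v$ are the same expressions for the limit. By Egorov's theorem, $a_mv_m\rightharpoonup av$ in $L^1$ outside a set of arbitrarily small measure. Convexity then gives $\int_Q|av|^2\le\liminf_m\int_Q|a_mv_m|^2$, and \eqref{entropy} follows.

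\smallskip
\noindent\emph{Step 5: the initial data.}
Put $V=(\bu,\nabla\bd,\sqrt{2\theta})$ and $V_0=(\bu_0,\nabla\bd_0,\sqrt{2\theta_0})$. Almost every $t$ is a Lebesgue point of $(V,\bd):(0,T)\to L^2(\Omega)$ and satisfies $\|V(t)\|_2=\|V_0\|_2$, by conservation of energy. We consider only such $t$. In \eqref{weaku}, \eqref{weakd}, and \eqref{entropy} with $H(\theta)=\sqrt\theta$, use a function of $x$ times a cutoff in time tending to the indicator of $[0,t]$. The right-hand side of \eqref{entropy} is nonpositive. Letting $t\to0$, we find that $\bu(t)\rightharpoonup\bu_0$ in $L^2$, $\bd(t)\rightharpoonup\bd_0$ in $H^1$, and
\[
\liminf_{t\to0}\int_\Omega\sqrt{\theta(t)}\,\zeta\ge\int_\Omega\sqrt{\theta_0}\,\zeta
\]
for smooth $\zeta\ge0$, hence by density for $\zeta=\sqrt{\theta_0}$. Therefore
\[
\|V(t)-V_0\|_2^2=2\|V_0\|_2^2-2\int_\Omega V(t)\cdot V_0\longrightarrow0 .
\]
This gives iv) with strong convergence, and the theorem is proved.
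\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BN} F. Brandt, V. Nguyen, \emph{Existence of global weak solutions for a simplified Ericksen-Leslie fluid interacting with a rigid body}, arXiv:2611.20677.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{C} H. I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. \textbf{85} (1982), 91--94.

\bibitem{DL} W. Y. Ding, F. H. Lin, \emph{A generalization of Eells-Sampson's theorem}, J. Partial Differential Equations \textbf{5} (1992), 13--22.

\bibitem{DLW} H. Du, Y. Li, C. Wang, \emph{Weak solutions of non-isothermal nematic liquid crystal flow in dimension three}, arXiv:2001.01176.

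\bibitem{E} J. L. Ericksen, \emph{Conservation laws for liquid crystals}, Trans. Soc. Rheology \textbf{5} (1961), 23--34.

\bibitem{FFRS} E. Feireisl, M. Fr\'emond, E. Rocca, G. Schimperna, \emph{A new approach to non-isothermal models for nematic liquid crystals}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 651--672.

\bibitem{GS} M. Giaquinta, J. Sou\v{c}ek, \emph{Harmonic maps into a hemisphere}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 81--90.

\bibitem{J} J. Jost, \emph{Ein Existenzbeweis f\"ur harmonische Abbildungen, die ein Dirichletproblem l\"osen, mittels der Methode des W\"armeflusses}, Manuscripta Math. \textbf{34} (1981), 17--25.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLZ} Z. Lei, D. Li, X. Zhang, \emph{Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3801--3810.

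\bibitem{Le} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Ration. Mech. Anal. \textbf{28} (1968), 265--283.

\bibitem{LX} J. Li, Z. Xin, \emph{Global weak solutions to non-isothermal nematic liquid crystals in 2D}, arXiv:1307.2065.

\bibitem{Li} X. Li, \emph{Existence of expanding harmonic map flows to hemispheres}, arXiv:2602.08932.

\bibitem{L} F. H. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. \textbf{42} (1989), 789--814.

\bibitem{LLW} F. H. Lin, J. Lin, C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

\bibitem{LL} F. H. Lin, C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995), 501--537.

\bibitem{LW} F. H. Lin, C. Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math. \textbf{69} (2016), 1532--1571.

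\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{SU} R. Schoen, K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

\bibitem{S} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{T} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
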